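\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{On the poles of the Witt coordinates of the $j$-invariant\\ of the canonical lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $j$-invariant of the canonical lifting of an ordinary elliptic curve in characteristic $p\geq5$ is a Witt vector $(j,J_1(j),J_2(j),\dots)$ whose coordinates are rational functions. The problem of describing their poles goes back to questions of Mazur and Tate. In this paper, we compute the order of the pole of $J_N$ at every non-zero supersingular value, for every $N$. The answer is governed by digit sums in base $p$. In particular, the exponent $Np^{N-1}+(N-1)p^{N-2}$ found in the literature is too large for $N=p+1$ and for almost all $N$. At $j=0$, we obtain the exact order outside an explicit set of $N$ of upper density at most $2/p$, and partial results on that set.
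\end{abstract}

\section{Introduction}

Let $p\geq5$ be a prime number. Let $A$ be an ordinary elliptic curve with invariant $j$ over a perfect field $K$ of characteristic $p$. Its \emph{canonical lifting} is the unique lifting over $W(K)$ to which the Frobenius isogeny lifts \cite{LST}. We write the invariant of this lifting as a Witt vector
\[
(j,\ J_1(j),\ J_2(j),\ \dots).
\]
Each $J_N$ belongs to $\mathbb{F}_p(j)$ and is regular at the ordinary values, by Finotti \cite{F1} and Erdo\u{g}an \cite{Er}. See also \cite{BG}. Mazur asked about the nature of these functions, and Tate asked whether they extend to supersingular values; see \cite{F1}. The function $J_1$ is described in \cite{KZ} and \cite{F1}. In \cite{F2} and \cite{F3}, Finotti studies $J_2$ and $J_3$ and answers Tate's question in the negative. In \cite{F4}, he considers the denominator of $J_N$ for all $N$. At $0$ and $1728$ he obtains upper bounds for the order of the pole, and at the other supersingular values he gives the exponent
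\begin{equation}\label{old}
Np^{N-1}+(N-1)p^{N-2}.
\end{equation}

In this paper, we compute the actual orders. Let $S_p$ denote the sum of the digits in base $p$. For $n,N\geq1$, we set
\begin{equation}\label{defg}
g(n):=n-1+\frac{S_p((p-1)n)}{p-1},\qquad
\nu=\nu(N):=\max\{n\geq1\mid g(n)\leq N\}.
\end{equation}
Then $g(\nu)$ equals $N$ or $N-1$. We prove that, at a supersingular value $j_0\neq0,1728$, the function $J_N$ has a pole of order exactly
\[
\begin{cases}
p^{N-2}\bigl((p+1)\nu-1\bigr) & \text{if } g(\nu)=N,\\
p^{N-2}(p+1)\nu+p^{N-3} & \text{if } g(\nu)=N-1.
\end{cases}
\]
Thus \eqref{old} is always an upper bound, but it is attained only when $S_p((p-1)N)=p-1$. This condition holds for $N\leq p$, fails for $N=p+1$, and fails on a set of density one. For example, if $p=13$, the pole of $J_{14}$ at $j=5$ has order $2367\cdot13^{11}$, whereas \eqref{old} gives $2535\cdot13^{11}$.

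At $j_0=1728$ we also obtain the order for every $N$. For some $N$ it depends on whether $p^2$ divides a certain trace of singular moduli. Consequently, the denominators of all the $J_N$ are determined when $p\equiv1\pmod 3$. At a supersingular $j_0=0$ our result is not quite complete. If $\nu\equiv1\pmod p$, we show that the order is one of three explicit numbers. If $p$ divides $\nu-2$ exactly once and $p^2$ divides the trace, we have only an upper bound. In all other cases we give the exact order. See Theorem \ref{main} for the precise statement. We also compute the order of the zero of $J_N$ at $0$ when this value is ordinary. For $N\leq3$ these results overlap with \cite{KZ} and \cite{F1}--\cite{F4}.

In section \ref{pre}, we express the canonical lifting near a supersingular point through a Witt vector $\bU$ attached to the Lubin--Tate space of height two. In section \ref{comp}, we expand $\bU$ as a Laurent series in $\bT=F^{-2}\bU$. To first order, the two vectors are related by $\bU\bT(\bU-\bT)^{p-1}=p\cdot(\text{unit})$. After rescaling, this is the equation of the supersingular component of $X_0(p^2)$ found by Edixhoven \cite{Ed}. Solving it produces the numbers $\frac{p^n}{n}\binom{pn-2}{n-1}$, whose valuation is $g(n)$. The main point is that this divisibility survives the corrections of higher order. Linear lower bounds for the valuations of the Laurent coefficients of the Frobenius lift are due to Deligne (see \cite[\S7]{Dw}), but such bounds do not detect digit sums. In section \ref{ana}, we find the term which dominates each Witt coordinate.

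\begin{notation}
We write $\mathbb{F}$ for an algebraic closure of $\mathbb{F}_p$, and $W$ for $W(\mathbb{F})$. The $p$-adic valuation is denoted by $v_p$, the Teichm\"uller lift by $[\,\cdot\,]$, and the Frobenius of Witt vectors by $F$. For a power series $f$ over $W$, the series $f^\sigma$ is obtained by applying $F$ to its coefficients. Let $\Phi_p$ be the classical modular polynomial. We put
\[
\gamma:=1+\frac1p .
\]
Note that $p+1=p\gamma$ and $(p-2)\gamma>3$. For $j_0\in\{0,1728\}$, we take a complex elliptic curve $A$ with invariant $j_0$ and set
\[
\tr(j_0):=\sum_C\bigl(j(A/C)-j(A)\bigr)\in\mathbb{Z},
\]
where $C$ runs through the subgroups of order $p$.
\end{notation}

\section{Preliminaries from \cite{GH}, \cite{KM} and \cite{LST}}\label{pre}

In this section, we recall what we need on Witt vectors and on deformations of supersingular curves. We then translate the problem into one on the Lubin--Tate space.

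\subsection{Degrees of Witt vectors}

Let $L$ be the completion of the perfect closure of $\mathbb{F}((\tau))$. We write $\deg$ for the negative of its valuation, normalized by $\deg\tau=-1$. An element $Z\in W(L)$ has a unique expansion $Z=\sum_{i\geq0}p^i[z_i]$. We call $z_i$ the $i$-th \emph{digit} of $Z$. The $i$-th Witt coordinate is $z_i^{p^i}$. We set
\[
\deg_NZ:=\max_{0\leq i\leq N}\deg z_i,
\]
and $\deg_NZ:=-\infty$ for $N<0$. Up to sign, these are the partial valuations used in \cite{Ke}. For $x\in L^\times$, we have $\deg_NZ\leq\deg x$ if and only if $Z\in[x]W(\mathcal{O}_L)+p^{N+1}W(L)$. This gives the following rules, which we use freely.
\begin{itemize}
\item We have $\deg_N(Z+Z')\leq\max(\deg_NZ,\deg_NZ')$, with equality if the two degrees differ.
\item Multiplication by a unit of $W(\mathcal{O}_L)$ preserves $\deg_N$. Moreover, $\deg_N(p^h[x]Z)=\deg x+\deg_{N-h}Z$.
\item If $\deg_{N-1}Z<\deg_NZ$, then the $N$-th digit of $Z$ has degree $\deg_NZ$.
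\end{itemize}
The functions $\deg_N$ define the weak topology, for which $W(L)$ is a complete topological ring. If $\deg_0Z<0$, then $Z$ is topologically nilpotent, because $Z^{p^N}\equiv[z_0^{p^N}]\pmod{p^{N+1}}$. Hence power series over $W$ can be evaluated at such elements.

\subsection{The universal deformation and the Frobenius correspondence}

Let $\mathcal{F}_u$ be the formal group over $\mathbb{Z}_p[[u]]$ with logarithm $\sum_{i\geq0}\ell_i\xi^{p^i}$, where
\[
\ell_{-1}=0,\qquad \ell_0=1,\qquad p\ell_i=u^{p^{i-1}}\ell_{i-1}+\ell_{i-2}.
\]
It is a universal deformation of the Honda formal group $\Sigma$ of height two over $\mathbb{F}_p$; see \cite{GH}. The endomorphism $\varphi(\xi)=\xi^p$ of $\Sigma$ satisfies $\varphi^2=p$. For $\alpha\in\mu_{p^2-1}(W)$, the recursion gives $\ell_i(\alpha^{p-1}u)=\alpha^{p^i-1}\ell_i(u)$, and hence
\begin{equation}\label{scale}
\alpha^{-1}\mathcal{F}_u(\alpha\xi,\alpha\xi')=\mathcal{F}_{\alpha^{p-1}u}(\xi,\xi').
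\end{equation}
Thus $\mu_{p^2-1}$ is a subgroup of $\Aut(\Sigma_{\mathbb{F}})$, and it acts linearly on $u$.

Let $I\subset\mathbb{Z}_p[[u,v]]$ be the ideal of the locus where $\varphi$ lifts to a homomorphism $\psi:\mathcal{F}_u\to\mathcal{F}_v$.

\begin{lemma}\label{theta}
The ideal $I$ has a generator
\[
\Theta(u,v)=(u-v^p)(v-u^p)-p\,\Theta_1(u,v)
\]
with the following properties. The series $\Theta_1$ is a unit, $\Theta(u,v)=\Theta(v,u)$, and every monomial $u^av^b$ of $\Theta$ satisfies $a\equiv b\pmod{p+1}$.
\end{lemma}

\begin{proof}
By the Serre--Tate theorem, $W[[u,v]]/(I)$ is the deformation ring of a supersingular curve with a $\Gamma_0(p)$-structure. This ring is regular of dimension two, and finite flat of degree $p+1$ over $W[[u]]$ \cite[\S6.6]{KM}. Hence $I$ is generated by one element $\Theta\notin(p,u,v)^2$.

If $\psi$ lifts $\varphi$, then $p=\psi'\circ\psi$ for an isogeny $\psi'$, which also lifts $\varphi$. So $I$ is stable under $u\leftrightarrow v$. The series $\alpha^{-p}\psi(\alpha\xi)$ lifts $\varphi$ as well. So, by \eqref{scale}, $I$ is stable over $W$ under $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ for $\zeta\in\mu_{p+1}$.

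Modulo $p$, the locus contains the curve $v=u^p$, on which $\psi$ is the relative Frobenius. By symmetry it contains $u=v^p$. Comparing degrees over $\mathbb{F}[[u]]$, we may assume that $\Theta\equiv(u-v^p)(v-u^p)\pmod p$. We now average $\Theta$ over $\mu_{p+1}$ and over $u\leftrightarrow v$. The result lies in $I$ and has the same reduction, so it is again a generator. Finally, $\Theta_1$ is a unit because $\Theta\notin(p,u,v)^2$.
\end{proof}

\subsection{The $j$-invariant on the Lubin--Tate space}\label{jinv}

Let $A_0/\mathbb{F}$ be a supersingular curve with invariant $j_0$. We put $e:=\frac12|\Aut(A_0)|$. Thus $e=3$ if $j_0=0$, $e=2$ if $j_0=1728$, and $e=1$ otherwise. In each case $2e$ divides $p+1$.

Every finite subgroup of $\Aut(\Sigma_{\mathbb{F}})$ of order prime to $p$ is conjugate into $\mu_{p^2-1}$. So we may identify the formal group of $A_0$ with $\Sigma_{\mathbb{F}}$ in such a way that $\Aut(A_0)=\mu_{2e}$. By the Serre--Tate theorem, $\mathcal{F}_u$ defines a universal deformation $\mathcal{A}$ of $A_0$ over $W[[u]]$. We write
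\[
f(u)=\sum_{i\geq0}f_iu^i:=j(\mathcal{A}).
\]
The ring of $\Aut(A_0)$-invariants in $W[[u]]$ is $W[[f-f_0]]$ \cite[\S8.2]{KM}. By \eqref{scale}, it is also $W[[u^e]]$. Hence
\begin{equation}\label{fshape}
f\in W[[u^e]],\qquad f_e\in W^\times .
\end{equation}
If $e>1$, the automorphisms lift to the fiber at $u=0$, so $f_0$ is the integer $0$ or $1728$.

Over the locus $\Theta=0$, the Frobenius of $A_0$ lifts to a $p$-isogeny $\mathcal{A}_u\to\mathcal{A}^\sigma_v$. Therefore
\begin{equation}\label{divides}
\Theta(u,v)\ \text{ divides }\ \Phi_p(f(u),f^\sigma(v)).
\end{equation}

\begin{lemma}\label{trace}
Assume $e>1$. Then $f_{p+1}$ is a unit if and only if $p^2\nmid\tr(j_0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{theta}, the roots of $\Theta(0,v)$ are $\zeta\varpi$ for $\zeta\in\mu_{p+1}$, where $v_p(\varpi)=1/(p+1)$. The $p+1$ quotients of $\mathcal{A}_{u=0}$ by subgroups of order $p$ have invariants $f^\sigma(\zeta\varpi)$. Hence
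\[
\tr(j_0)=(p+1)\sum_{i\geq1}f^\sigma_{(p+1)i}\,\varpi^{(p+1)i},
\]
which gives the assertion.
\end{proof}

\subsection{The canonical lifting}\label{can}

Let $x\in L$ be transcendental over $\mathbb{F}_p$. By \cite{LST}, the vector $(x,J_1(x),J_2(x),\dots)$ is the unique lift $Z\in W(L)$ of $x$ with $\Phi_p(Z,FZ)=0$.

We put $t:=\tau^{p^2}$. For any lift $Z$ of $t$, we have $\Theta(Z,FZ)\equiv0\pmod p$. Adding $p^n[z]$ to $Z$, where $n\geq1$, changes $\Theta(Z,FZ)$ by $p^n[(t-t^{p^2})z^p]$ modulo $p^{n+1}$. Since $L$ is perfect, there is a unique lift $\bU$ of $t$ such that
\begin{equation}\label{U}
\Theta(\bU,F\bU)=0 .
\end{equation}
By \eqref{divides}, the Witt coordinates of $f(\bU)$ are the $J_N(\bar f(t))$, where $\bar f$ is the reduction of $f$. By \eqref{fshape}, we have $\deg(\bar f(t)-j_0)=-ep^2$. We conclude as follows.

\begin{lemma}\label{translate}
Let $\delta_N$ be the degree of the $N$-th digit of $f(\bU)$. Then
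\[
-\ord_{j_0}J_N=p^{N-2}\delta_N/e .
\]
\end{lemma}

\section{Computation of the expansion of $f(\bU)$}\label{comp}

In this section, we expand $f(\bU)$ in powers of
\[
\bT:=F^{-2}\bU,
\]
which is a lift of $\tau$, and we estimate the coefficients. Until the end of subsection \ref{near}, we only assume that $e\in\{1,2,3\}$ divides $p+1$ and that $f$ satisfies \eqref{fshape}. In particular, $f=u$ is allowed.

\subsection{Computation of the relation between $\bU$ and $\bT$}

We set $R:=\mathbb{Z}_p[[X,T]]$ and $B:=R[[v]]/(\Theta(T,v))$. The ring $B$ is free of rank $p+1$ over $R$. We put
\[
D:=\frac{\Theta(X,v)-\Theta(T,v)}{X-T},\qquad \Xi:=\mathrm{Nm}_{B/R}(D).
\]
By \eqref{U} and the symmetry of $\Theta$, both $\Theta(X,v)$ and $\Theta(T,v)$ vanish at $(X,T,v)=(\bU,\bT,F^{-1}\bU)$. Since $\bU\neq\bT$, so does $D$. As $D$ divides $\Xi$ in $B$, we get $\Xi(\bU,\bT)=0$.

We first compute $\Xi$ modulo $p$. The module $B/pB$ is an extension of the two quotients given by $v=T^p$ and by $v^p=T$. On these, the element $(X-T)D=(X-v^p)(v-X^p)$ has norms $(X-T^{p^2})(T-X)^p$ and $(X-T)^p(T-X^{p^2})$ respectively. Dividing their product by $(X-T)^{p+1}$, we find
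\[
\Xi=p\,\varepsilon(X,T)-(X-T^{p^2})(T-X^{p^2})(X-T)^{p-1}
\]
for some $\varepsilon\in R$. For $\zeta\in\mu_{p+1}$, the substitution $(X,T,v)\mapsto(\zeta X,\zeta T,\zeta^{-1}v)$ multiplies $D$ by $\zeta^{-1}$. Hence it fixes $\Xi$ and $\varepsilon$.

Next we put $T=0$. The ring $\mathcal{O}:=\mathbb{Z}_p[[v]]/(\Theta(0,v))$ is a totally ramified extension of $\mathbb{Z}_p$ of degree $p+1$, with uniformizer $v$. In $\mathcal{O}[[X]]$ we have $D=z-X^p$ with $z\equiv v\pmod{v^p}$. Let $\sigma_i$ denote the $i$-th elementary symmetric function of the $p+1$ conjugates. The coefficients of $\sigma_i(z)-\sigma_i(v)\in\mathbb{Z}_p[[X]]$ have valuation at least $(i+p-1)/(p+1)$. So they are divisible by $p^2$ if $i\geq3$. It follows that
\[
p\,\varepsilon(X,0)\equiv\Xi(X,0)\equiv\sum_{i=3}^{p+1}\sigma_i(v)(-X^p)^{p+1-i}\pmod{(p^2,X^{p(p-1)})}.
\]
Since $v_p(\sigma_{p+1}(v))=1$, the constant $\varepsilon_0:=\varepsilon(0,0)$ is a unit. Moreover, modulo $(p,X^{p(p-1)})$, every exponent occurring in $\varepsilon(X,0)$ is divisible by both $p$ and $p+1$, and is therefore zero. We summarize the computation.

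\begin{proposition}\label{relation}
We have
\[
(\bU-\bT^{p^2})(\bT-\bU^{p^2})(\bU-\bT)^{p-1}=p\,\varepsilon(\bU,\bT).
\]
Here $\varepsilon\in\mathbb{Z}_p[[X,T]]$ is a unit, all its monomials have total degree divisible by $p+1$, and $\varepsilon(X,0)\equiv\varepsilon_0\pmod{(p,X^{p(p-1)})}$.
\end{proposition}

\subsection{Solution by Lagrange inversion}

In $W[[y,T]]$, we set $\theta:=T^{p^2-1}$, $x:=\theta+(1-\theta)y$, and
\[
E(y,T):=\frac{\varepsilon(Tx,T)}{(1-\theta)^p(1-\theta x^{p^2})},\qquad H(y,T):=f(Tx).
\]
The element $\mathbf{y}:=(\bU-\bT^{p^2})/(\bT-\bT^{p^2})$ lies in $pW(L)$, and $f(\bU)=H(\mathbf{y},\bT)$. Proposition \ref{relation} takes the form
\begin{equation}\label{lagr}
\mathbf{y}=\frac{p}{\bT^{p+1}}\,E(\mathbf{y},\bT)\,(1-\mathbf{y})^{-(p-1)} .
\end{equation}
The right hand side is a $p$-adic contraction of $pW(L)$. Hence $\mathbf{y}$ is the value at $(s,T)=(p\bT^{-(p+1)},\bT)$ of the formal solution of $y=sE(y,T)(1-y)^{-(p-1)}$ in $sW[[s,T]]$.

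We substitute this solution in $H$. By the Lagrange inversion formula \cite[\S5.4]{St}, the coefficient of $s^n$ for $n\geq1$ is $1/n$ times the coefficient of $y^n$ in $(y\,\partial_yH)E^n(1-y)^{-(p-1)n}$. We write
\[
(y\,\partial_yH)\,E^n=\sum_{k,l}c_{k,l}(n)\,y^kT^l,\qquad
b(n,k):=\frac1n\binom{pn-k-1}{n-k}.
\]
Then we obtain the convergent expansion
\begin{equation}\label{expansion}
f(\bU)=f(\bT^{p^2})+\sum_{n\geq1}\ \sum_{k=1}^n\ \sum_{l}\ c_{k,l}(n)\,b(n,k)\,p^n\,\bT^{\,l-(p+1)n}.
\end{equation}

\begin{lemma}\label{coef}
1.\ If $c_{k,l}(n)\neq0$, then $e\mid l$ and $1\leq k\leq p^2l/(p^2-1)$. If moreover $l<p^2-1$, then $e\leq k\leq l$.
\\2.\ For $l\leq p+1$, we have $c_{l,l}(n)=lf_l\varepsilon_0^n$, and $c_{k,l}(n)=0$ for $k\neq l$.
\\3.\ For $l\in\{p,2p,3p\}$, we have $p\mid c_{l,l}(n)$.
\\4.\ We have $v_p(c_{k,l}(n))\geq\min(v_p(k),v_p(n))$.
\end{lemma}

\begin{proof}
All exponents of $T$ in $H$ and $E$ are divisible by $e$. The series whose monomials $y^kT^l$ satisfy $(p^2-1)k\leq p^2l$ form a $T$-adically closed ring, which is stable under $y\partial_y$. This ring contains $T$, $Tx$ and $\theta x^{p^2}$, and hence $H$ and $E$. Furthermore,
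\[
(y\,\partial_yH)\,E^n\equiv\Bigl(\sum_{i\geq e}if_i\,(Ty)^i\Bigr)\varepsilon(Ty,T)^n\pmod{T^{p^2-1}}.
\]
Together with Proposition \ref{relation}, these facts give the assertions 1 and 2. For $l<p^2-1$, they show that $c_{l,l}(n)$ is the coefficient of $X^l$ in $Xf'(X)\varepsilon(X,0)^n$. Since $3p<p(p-1)$, we get $c_{l,l}(n)\equiv lf_l\varepsilon_0^n\pmod p$ for $l\leq3p$. This proves 3. The assertion 4 follows from the identity
\[
(y\,\partial_yH)E^n=y\,\partial_y(HE^n)-nHE^{n-1}y\,\partial_yE .\qedhere
\]
\end{proof}

\subsection{Valuations of the coefficients}

Since $S_p((p-1)n)$ is a positive multiple of $p-1$, we have $g(n)\geq n$. Equality holds for $n\leq p$. By Legendre's formula, $g(n)=2n-1-v_p\bigl(((p-1)n)!\bigr)$. Hence
\begin{equation}\label{step}
g(n+1)-g(n)=2-\sum_{i=1}^{p-1}v_p\bigl((p-1)n+i\bigr).
\end{equation}
This difference is at most $2$, with equality exactly when $p\mid n$. Therefore $\nu=\nu(N)$ satisfies either $g(\nu)=N$, or $g(\nu)=N-1$ and $p\mid\nu$.

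\begin{definition}
A \emph{term} $(n,k,l)$ is a non-zero summand of the triple sum in \eqref{expansion}. Its \emph{exponent} $m$ and its \emph{level} $h$ are
\[
m:=(p+1)n-l,\qquad h:=n+v_p\bigl(c_{k,l}(n)\,b(n,k)\bigr).
\]
\end{definition}

Let $1\leq k\leq n$ and $d:=\lfloor k/p\rfloor$. We have
\[
b(n,k)=\frac{(p-1)\,(pn-k-1)!}{(n-k)!\,((p-1)n)!}
\]
and $v_p((pn-k-1)!)=n-d-1+v_p((n-d-1)!)$. It follows that
\begin{equation}\label{level}
n+v_p(b(n,k))=g(n)-d+v_p(\Pi),\qquad \Pi:=\prod_{n-k<i<n-d}i .
\end{equation}
The next lemma controls all the corrections of higher order at once.

\begin{lemma}\label{origin}
For each term $(n,k,l)$, there is an integer $n'\geq1$ such that
\[
0\leq n-n'\leq k/p,\qquad h\geq g(n')+n-n' .
\]
In particular, $h\geq n$.
\end{lemma}

\begin{proof}
Let $w\in s\mathbb{Z}[[s]]$ be the solution of $w(1-w)^{p-1}=s$. By Lagrange inversion, the coefficient of $s^n$ in $w^k$ is $kb(n,k)$ for $1\leq k\leq n$, and it is zero for $k>n$. If $1\leq k<p$, its valuation is at least $g(n)-n$ by \eqref{level}.

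The polynomial $w(1-w)^{p-1}$ is monic of degree $p$ in $w$. So any power $w^k$ is a $\mathbb{Z}$-linear combination of the products $s^aw^i$ with $0\leq i<p$ and $pa+i\leq k$. If $k\leq n$, those with $i=0$ do not contribute to the coefficient of $s^n$. Hence, for $1\leq k\leq n$,
\begin{equation}\label{wk}
n+v_p(kb(n,k))\geq\min_{0\leq a\leq(k-1)/p}\bigl(g(n-a)+a\bigr).
\end{equation}
If $v_p(k)\leq v_p(n)$, the lemma follows from \eqref{wk} and Lemma \ref{coef}.4.

Assume $v_p(k)>v_p(n)$. Then $p\mid k$, $k<n$ and $v_p(n-k)=v_p(n)$. From
\[
b(n,k+1)=b(n,k)\,\frac{n-k}{pn-k-1},
\]
we get $v_p(nb(n,k))=v_p((k+1)b(n,k+1))$. We conclude by Lemma \ref{coef}.4 and by \eqref{wk} applied to $k+1$.
\end{proof}

For each term, we fix one such $n'$ and call it the \emph{origin} of the term.

\subsection{Degrees of the powers of $\bT$}

\begin{lemma}\label{power}
For $m\in\mathbb{Z}$ and $i\geq0$, we have $\deg_i(\bT^{-m})\leq m+i\gamma$. Equality holds if $p\nmid\binom{-m}{i}$.
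\end{lemma}

\begin{proof}
We write $\bU=\sum_a p^a[x_a]$ and $\bT=[\tau]\bigl(1+\sum_{a\geq1}p^a[z_a]\bigr)$. Then $\deg z_a=1+p^{-2}\deg x_a$. We claim that
\begin{equation}\label{crude}
\deg x_a\leq(p+1)a-1\quad(a\geq1),\qquad\text{with equality for }a=1 .
\end{equation}
This gives $\deg z_1=\gamma$, and $\deg z_a\leq\gamma+(a-1)\gamma/p<a\gamma$ for $a\geq2$. We expand $(\bT/[\tau])^{-m}$ by the binomial theorem. Modulo $p^{i+1}$, it is the sum of $\binom{-m}{i}p^i[z_1^i]$ and of integer multiples of Teichm\"uller lifts of degree less than $i\gamma$. Thus \eqref{crude} for $a\leq i$ implies the lemma for $i$.

We prove \eqref{crude} by induction on $a$, using \eqref{expansion} with $f=u$. By the induction hypothesis, the lemma holds for $i<a$. A term of level $h\leq a$ has $1\leq n\leq h$. So its $\deg_a$ is at most
\[
(p+1)n-1+(a-h)\gamma\leq(p+1)a-1 .
\]
The class of $\bT^{p^2}$ modulo $p^{a+1}$ depends only on $\bT$ modulo $p^a$. So $\deg_a(\bT^{p^2})\leq a\gamma-p^2$. This proves the inequality in \eqref{crude}. For $a=1$, the term $(1,1,1)$ is $\varepsilon_0\,p\,\bT^{-p}$, and all other summands have smaller $\deg_1$. Hence $\deg x_1=p$.
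\end{proof}

\section{Analysis of the Witt coordinates}\label{ana}

In this section, we fix $N\geq1$, put $\nu=\nu(N)$, and compute the degree $\delta_N$ of the $N$-th digit of $f(\bU)$.

\subsection{Analysis of the dominant term}

Only the terms of level $h\leq N$ matter modulo $p^{N+1}$. The origin of such a term satisfies $g(n')\leq N$, and hence $n'\leq\nu$. We define its \emph{weight} by
\[
\omega:=m+(N-h)\gamma .
\]
We give the summand $f(\bT^{p^2})$ the weight $N\gamma$. By Lemma \ref{power}, a summand of weight $\omega$ has $\deg_N\leq\omega$ and $\deg_{N-1}\leq\omega-\gamma$. This yields the following principle.
\begin{quote}
$(\ast)$ Suppose that one summand has $\deg_N$ equal to its weight $\omega$, and that all the others have smaller weight. Then the $N$-th digit of the sum has degree $\omega$, and the earlier digits have degree at most $\omega-\gamma$.
\end{quote}

\begin{lemma}\label{small}
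Let $r\geq1$ be an integer. The summand $f(\bT^{p^2})$, and every term of level at most $N$ with origin $n'<r$, have weight less than
\[
(p+1)r-3+(N-g(r))\gamma .
\]
\end{lemma}

\begin{proof}
For a term, we put $a=n-n'$. By Lemmas \ref{origin} and \ref{coef}.1, we have $l\geq(p^2-1)a/p=(p+1-\gamma)a$ and $h\geq g(n')+a$. Hence
\[
\omega\leq(p+1)n'+(N-g(n'))\gamma .
\]
The same holds for $f(\bT^{p^2})$ if we put $n'=0$ and $g(0)=0$. By \eqref{step} and $g(1)=1$, we have $g(n')\geq g(r)-2(r-n')$. Therefore
\[
\omega\leq(p+1)r+(N-g(r))\gamma-(r-n')(p-2)\gamma .
\]
It remains to recall that $(p-2)\gamma>3$.
\end{proof}

Assume now that $g(\nu)=N$, and that $\nu$ is not congruent to any of $1,\dots,e-1$ modulo $p$. By Lemma \ref{small} with $r=\nu$, every summand other than the terms of origin $\nu$ has weight less than $(p+1)\nu-3$. A term of origin $\nu$ and level at most $N$ has $n=\nu$ and $h=N$. Its weight is $(p+1)\nu-l$ with $l\geq e$, and $l=e$ forces $k=e$. By Lemma \ref{coef}.2 and \eqref{level}, the term $(\nu,e,e)$ has level exactly $N$. So $(\ast)$ applies, with the following outcome.

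\begin{proposition}\label{generic}
If $g(\nu)=N$ and $\nu\not\equiv1,\dots,e-1\pmod p$, then $\delta_N=(p+1)\nu-e$.
\end{proposition}

\subsection{Analysis near the multiples of $p$}\label{near}

In this subsection, we assume that $N\geq e$ and that Proposition \ref{generic} does not apply. Then
\[
\nu=r+i-1,\qquad 1\leq i\leq e,
\]
where $r$ is a positive multiple of $p$. The case $i=1$ is the case $g(\nu)=N-1$. We set $M:=(p+1)r$.

First we suppose that $v_p(r)\geq i-1$, which is automatic unless $i=3$. By \eqref{step}, we have $g(r+1)=g(r)+2$, and also $g(r+2)=g(r)+3$ if $p^2\mid r$. Together with $g(r+i)>N$, this gives
\begin{equation}\label{local}
N=g(r)+i,\qquad g(r+\lambda)\geq g(r)+\lambda+1\quad(1\leq\lambda\leq i).
\end{equation}

\begin{lemma}\label{split}
Assume $v_p(r)\geq i-1$. Let $c\,\bT^{-M}$, with $c\in W$, be the sum of the terms of exponent $M$. We put $Z:=f(\bU)-c\,\bT^{-M}$.
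\\1.\ We have $v_p(c)\geq g(r)+1$, with equality if and only if $f_{p+1}$ is a unit.
\\2.\ The $N$-th digit of $Z$ has degree $M-e+i\gamma$. The earlier digits have degree at most $M-e+(i-1)\gamma$.
\\3.\ We have $f(\bU)\equiv c\,[\tau^{-M}]+Z\pmod{p^{N+1}}$.
\end{lemma}

\begin{proof}
The term $(r,e,e)$ has level $g(r)$ and weight $M-e+i\gamma$. Since $\binom{e-M}{i}\equiv\binom{e}{i}\not\equiv0\pmod p$, its $\deg_N$ equals its weight by Lemma \ref{power}. By Lemma \ref{small}, $f(\bT^{p^2})$ and the terms of origin $n'<r$ have smaller weight.

Let $(n,k,l)$ be a term of level $h\leq N$ with origin $n'\geq r$. We write $n=r+\lambda$. By \eqref{local} and Lemma \ref{origin}, we have $h\geq g(r)+\lambda$. Hence $0\leq\lambda\leq i$.

We claim that $l\geq(p+1)\lambda$. Suppose not. Since $e\mid l$ and $\lambda\leq e$, we get
\[
l\leq(p+1)\lambda-e\leq p\lambda<p^2-1 .
\]
So $e\leq k\leq l$ by Lemma \ref{coef}.1. We apply \eqref{level} in three cases.
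\begin{itemize}
\item Let $k\leq\lambda$. Then $\lambda=i$ and $d=0$. Hence $h\geq g(r+i)>N$.
\item Let $\lambda<k<p\lambda$. Then $d<\lambda$, and $\Pi$ contains the factor $r$. If $d\geq1$, then $\lambda\geq2$, and $\Pi$ also contains the $d-1$ factors $r-p,\dots,r-(d-1)p$. Whether or not $d=0$, \eqref{local} gives $h\geq g(r)+2+v_p(r)>N$.
\item Let $k=p\lambda$. Then $l=k$ and $d=\lambda=i=e$. The product $\Pi$ contains the $d-1$ factors $r-p,\dots,r-(d-1)p$, and $p\mid c_{k,l}(n)$ by Lemma \ref{coef}.3. Hence $h\geq g(r+i)>N$.
\end{itemize}
Each case contradicts $h\leq N$, and the claim follows.

If $l>(p+1)\lambda$, then $l\geq(p+1)\lambda+e$, and the weight is at most $M-(l-(p+1)\lambda)+(i-\lambda)\gamma$. This is less than $M-e+i\gamma$ unless the term is $(r,e,e)$. If $l=(p+1)\lambda$, the exponent is $M$. Thus the assertion 2 follows from $(\ast)$.

We prove 1. The proof of Lemma \ref{small}, applied with $g(r)+1$ in place of $N$, shows that a term of level at most $g(r)+1$ and origin $n'<r$ has exponent less than $M$. A term of exponent $M$, level at most $N$ and origin $n'\geq r$ has $\lambda\geq1$ and $h\geq g(r)+\lambda$. So, by Lemma \ref{coef}.2, only $(r+1,p+1,p+1)$ can contribute to $c$ modulo $p^{g(r)+2}$. By \eqref{level}, its level is $g(r)+1+v_p(f_{p+1})$.

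Finally, $\bT^{-M}\equiv[\tau^{-M}]\pmod{p^{v_p(r)+1}}$ and $v_p(c)+v_p(r)+1\geq N+1$. This proves 3.
\end{proof}

\begin{proposition}\label{special}
Assume $v_p(r)\geq i-1$.
\\1.\ If $i=e$, then $\delta_N=M+e/p$.
\\2.\ If $i=1<e$, then $\delta_N=M$ if $f_{p+1}$ is a unit, and $\delta_N=M-e+\gamma$ otherwise.
\\3.\ If $i=2$ and $e=3$, then $M-\delta_N\in\{0,\ (2p-1)/p^2,\ 1-2/p\}$.
\end{proposition}

\begin{proof}
We use Lemma \ref{split}. If $i=e$, then $\deg_NZ=M+e/p>M$ and $\deg_{N-1}f(\bU)\leq M$. This proves 1.

If $i=1<e$, then $c\equiv p^N[\beta]\pmod{p^{N+1}}$, where $\beta\neq0$ exactly when $f_{p+1}$ is a unit. The $N$-th digit of $f(\bU)$ is the sum of $\beta\tau^{-M}$ and an element of degree $M-e+\gamma<M$. This proves 2.

In the case 3, we write $c\equiv p^{N-1}[\beta_1]+p^N[\beta_2]\pmod{p^{N+1}}$ and $Z=\sum_ap^a[z_a]$. Lemma \ref{split} applies to $N$, and also to $N-1$ with the same $r$ and with $i=1$. So $\deg z_{N-1}=M-3+\gamma$ and $\deg z_N=M-1+2/p$. The $N$-th digit of $f(\bU)$ is
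\[
\beta_2\tau^{-M}\ -\ \sum_{a=1}^{p-1}\frac1p\binom pa\bigl(\beta_1\tau^{-M}\bigr)^{a/p}z_{N-1}^{(p-a)/p}\ +\ z_N .
\]
The first summand is zero or has degree $M$. The middle sum is zero or has degree $M-(2p-1)/p^2$. The three degrees are distinct, and the assertion follows.
\end{proof}

It remains to treat the case $i=e=3$ and $v_p(r)=1$. Here $g(\nu)=N$, and $g(\nu-1)\geq N-1$ by \eqref{step}. We put $M':=(p+1)(\nu-1)$. By Lemma \ref{small}, applied with $\nu-1$ in place of $r$, the summand $f(\bT^{p^2})$ and the terms of origin $n'<\nu-1$ have weight less than $M'$.

Any other term of level $h\leq N$ has $n\leq\nu$ and $h\geq N-1$, by Lemma \ref{origin}. If its exponent is at most $M'-3$, its weight is less than $M'$. Otherwise, since $3\mid l$, we have $n=\nu$ and $k=l\leq p+1$. We now use \eqref{level}. For $3\leq k<p$, the product $\Pi$ contains $r$, so the level exceeds $N$. For $k=p+1$, the exponent is $M'$ and the level is $N+v_p(f_{p+1})$. By $(\ast)$, we arrive at the following statement.

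\begin{proposition}\label{last}
If $e=3$ and $v_p(\nu-2)=1$, then $\delta_N\leq(p+1)(\nu-1)$. Equality holds if and only if $f_{p+1}$ is a unit.
\end{proposition}

\subsection{Analysis of the zeros at $j=0$}

We return to the $j$-invariant. In this subsection, we treat the range $N<e$, and the case where $0$ is ordinary.

\begin{proposition}\label{zeros}
1.\ If $j_0$ is supersingular and $N<e$, then $J_N$ is regular at $j_0$. If $p\equiv2\pmod3$, then
\[
\ord_0J_1=\frac{2p-1}{3},\qquad \ord_0J_2=\frac{p(p-2)}{3}.
\]
2.\ Assume $p\equiv1\pmod3$, and write $N=3a+b$ with $0\leq b\leq2$. Then
\[
\ord_0J_N=p^{N-a-1}\,\frac{(3-b)p+b}{3}.
\]
\end{proposition}

\begin{proof}
We prove 1. The element $F^{-2}(f(\bU)-f_0)$ is a power series in $\bT^e$ without constant term, and its first coefficient is a unit. By Lemma \ref{power}, its $\deg_N$ equals $N\gamma-e$ for $N\leq e$. So, for $N<e$, the $N$-th digit of $f(\bU)-f_0$ has the negative degree $p^2(N\gamma-e)$. The assertion now follows from Lemma \ref{translate}.

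We prove 2. Let $A_0$ be the ordinary curve with $j=0$. Let $f(q)\in W[[q-1]]$ be the invariant of its universal deformation, where $q$ is a Serre--Tate parameter. The group $\Aut(A_0)/\{\pm1\}$ has order $3$ and acts faithfully on $W[[q-1]]$. It fixes the canonical lifting $q=1$, whose invariant is $0$. We linearize this action and argue as in subsection \ref{jinv}. This shows that $f(q)$ is $(q-1)^3$ times a unit.

The Frobenius of $A_0$ lifts to an isogeny from the curve with parameter $q$ to the $\sigma$-conjugate curve with parameter $q^p$ \cite[\S4.1]{Ka}. Thus $\Phi_p(f(q),f^\sigma(q^p))=0$. By subsection \ref{can}, the Witt coordinates of $f([1+\tau])$ are the values of the $J_N$ at an element of degree $-3$.

We put $Z:=[1+\tau]-1$. From $[1+\tau]\equiv(1+[\tau^{1/p^i}])^{p^i}\pmod{p^{i+1}}$, we get $\deg_iZ=-p^{-i}$. So the $i$-th digit $z_i$ of $Z$ has degree $-p^{-i}$. We have
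\[
Z^3=\sum_{i_1,i_2,i_3} p^{i_1+i_2+i_3}[z_{i_1}z_{i_2}z_{i_3}].
\]
Among the triples with sum at most $N$, the number $p^{-i_1}+p^{-i_2}+p^{-i_3}$ is minimal exactly when $b$ entries equal $a+1$ and the others equal $a$. There are $1$ or $3$ such triples. Hence
\[
\deg_Nf([1+\tau])=\deg_NZ^3=-(3-b)p^{-a}-b\,p^{-a-1}.
\]
This increases strictly with $N$. So it is the degree of the $N$-th digit, which is $-3p^{-N}\ord_0J_N$.
\end{proof}

\subsection{Conclusion}

Recall the functions $g$ and $\nu$ of \eqref{defg}. Recall also that $g(\nu)=N$ whenever $p\nmid\nu$. We can now state our main result.

\begin{theorem}\label{main}
Let $p\geq5$, and let $j_0$ be a supersingular value in characteristic $p$. Let $e$ be $3$, $2$ or $1$ according as $j_0$ is $0$, $1728$ or neither. For $N<e$, the function $J_N$ is regular at $j_0$. For $N\geq e$, we put $\nu=\nu(N)$ and write
\[
-\ord_{j_0}J_N=p^{N-2}\,\delta_N/e .
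\]
1.\ If $j_0\neq0,1728$, then
\[
\delta_N=\begin{cases}
(p+1)\nu-1 & \text{if } g(\nu)=N,\\
(p+1)\nu+1/p & \text{if } g(\nu)=N-1 .
\end{cases}
\]
2.\ If $j_0=1728$, then
\[
\delta_N=\begin{cases}
(p+1)\nu-2 & \text{if } g(\nu)=N \text{ and } \nu\not\equiv1 \pmod p,\\
(p+1)(\nu-1)+2/p & \text{if } \nu\equiv1 \pmod p,\\
(p+1)\nu & \text{if } g(\nu)=N-1 \text{ and } p^2\nmid\tr(1728),\\
(p+1)\nu-1+1/p & \text{if } g(\nu)=N-1 \text{ and } p^2\mid\tr(1728).
\end{cases}
\]
3.\ If $j_0=0$, then
\[
\delta_N=\begin{cases}
(p+1)\nu-3 & \text{if } g(\nu)=N \text{ and } \nu\not\equiv1,2 \pmod p,\\
(p+1)(\nu-2)+3/p & \text{if } \nu\equiv2 \pmod{p^2},\\
(p+1)(\nu-1) & \text{if } v_p(\nu-2)=1 \text{ and } p^2\nmid\tr(0),\\
(p+1)\nu & \text{if } g(\nu)=N-1 \text{ and } p^2\nmid\tr(0),\\
(p+1)\nu-2+1/p & \text{if } g(\nu)=N-1 \text{ and } p^2\mid\tr(0).
\end{cases}
\]
Two cases remain at $j_0=0$. If $\nu\equiv1\pmod p$, then $(p+1)(\nu-1)-\delta_N$ is one of $0$, $(2p-1)/p^2$ and $1-2/p$. If $v_p(\nu-2)=1$ and $p^2\mid\tr(0)$, then $\delta_N<(p+1)(\nu-1)$.
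\end{theorem}

\begin{proof}
The regularity for $N<e$ is Proposition \ref{zeros}.1. By Lemma \ref{translate}, $\delta_N$ is the degree of the $N$-th digit of $f(\bU)$. It is given by Propositions \ref{generic}, \ref{special} and \ref{last}. Lemma \ref{trace} converts the condition on $f_{p+1}$ into the condition on $\tr(j_0)$.
\end{proof}

\begin{corollary}
Let $j_0\neq0,1728$ be supersingular.
\\1.\ The order of the pole of $J_N$ at $j_0$ is at most $Np^{N-1}+(N-1)p^{N-2}$, with equality if and only if $S_p((p-1)N)=p-1$.
\\2.\ Equality holds for $N\leq p$. For $N=p+1$, the order is $p^{p+1}+p^p+p^{p-2}$ instead of $p^{p+1}+2p^p$.
\\3.\ The number of $N\leq x$ for which equality holds is $O_p((\log x)^{p-1})$.
\end{corollary}

\begin{proof}
The bound corresponds to $\delta_N=(p+1)N-1$. We have $\nu\leq g(\nu)\leq N$, and $\nu=N$ exactly when $g(N)=N$. So 1 follows from Theorem \ref{main}.1. Since $g(n)=n$ for $n\leq p$ and $g(p+1)=p+2$, we have $\nu(p+1)=p$, which gives 2. Finally, if $S_p((p-1)N)=p-1$, then $(p-1)N$ is a sum of $p-1$ powers of $p$. This gives 3.
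\end{proof}

\end{document}
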